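# A companion-matrix proof of the convergence rate in the circular law for the Ginibre ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, by linear algebra, of the Meckes–Meckes bounds on the Wasserstein distances between the Ginibre spectrum and the circular law. The proof covers all $p\ge 1$, in expectation and almost surely, with explicit constants. We put a rescaled companion matrix of the characteristic polynomial in triangular form, and the unitary matrix that does this provides the transport plan.

## 1. Introduction

Let $G_n$ be an $n\times n$ matrix of independent standard complex Gaussians, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $X=G_n/\sqrt n$. Put $\mu_n=\frac1n\sum_j\delta_{\lambda_j}$, and let $\nu$ be the uniform probability measure on the unit disc. The Wasserstein distance $W_p$ between two probability measures is the infimum of $(\int|z-w|^p\,d\pi)^{1/p}$ over their couplings $\pi$.

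Meckes and Meckes [MM, Theorems 1 and 2] proved that, for all $n$ and all $p\ge1$,

$$
\mathbb E\,W_p(\mu_n,\nu)\le C\max\Big\{\frac{\sqrt p}{n^{1/4}},\ \Big(\frac{\log n}{n}\Big)^{1/(2p)}\Big\},\tag{1}
$$

and that almost surely, for all large $n$,

$$
W_p(\mu_n,\nu)\le K_p\begin{cases}n^{-1/4}\sqrt{\log n},&1\le p\le2,\\ \big((\log n)/n\big)^{1/(2p)},&p>2.\end{cases}\tag{2}
$$

We prove the following stronger statement. Write $H_n=\sum_{k=1}^n 1/k$, and note that $H_n\le 2\sqrt n$.

**Theorem 1.** *For $p\ge1$ put $q=\max\{p,2\}$.*

*(a) For all $n\ge1$ and all $p\ge1$,*
$$\mathbb E\,W_p(\mu_n,\nu)\le 7\,(H_n/n)^{1/q}.$$

*(b) Whatever the joint law of the matrices $G_n$, almost surely, for all large $n$ and simultaneously for all $p\ge1$,*
$$W_p(\mu_n,\nu)\le 11\,n^{-1/(2q)}.$$

Part (b) gives (2) with $K_p=11$. Part (a) gives (1) with $C=10$. Indeed, its right side is at most $10\,n^{-1/(2q)}$. The quantity $n^{-1/(2q)}$ is at most the first term of the maximum in (1) if $p\le2$ or $n\le2$, and at most the second term otherwise.

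### Earlier results and proofs

The proof in [MM] orders the eigenvalues along a spiral. It estimates means and variances of counting functions from the determinantal kernel, and then localizes each eigenvalue by a case analysis. Later work found better rates by analytic methods.

- Chafaï, Hardy and Maïda [CHM] proved a concentration inequality giving $W_1=O(\sqrt{(\log n)/n})$, in expectation and almost surely. They also explained how to pass to $W_p$. This is the shortest route to both (1) and (2) that I know in the literature. It uses Kantorovich duality, a Coulomb transport inequality, regularization of the empirical measure, a partition function bound and a tightness estimate.
- Jalowy [J] obtained the optimal order $\mathbb EW_1\le4/\sqrt n$ for large $n$, using duality and regularized logarithmic potentials.
- Prod'homme [P] obtained the optimal order $\mathbb EW_2=O(n^{-1/2})$ by a multiscale argument. García Arias [GA] extended this to random normal matrices, using the Neumann heat flow and a negative Sobolev norm.
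- Related bounds for hyperuniform processes are proved by multiscale methods in [BDG], and in [LY] by the Fourier smoothing method of Bobkov and Ledoux.

### What is new

The contribution is the proof, and in particular the deterministic Proposition 2. I do not claim a new best rate: for example, at $p=2$ part (a) exceeds the optimal order by a factor $\sqrt{\log n}$.

The proof uses no determinantal structure, duality, potential theory, Fourier or heat-kernel smoothing, or multiscale iteration. Besides elementary probability and the triangle inequality for $W_2$, it relies on two classical facts.

- **Schur's theorem** [HJ]. For every complex square matrix $A$ there is a unitary $U$ such that $U^*AU$ is triangular, with the eigenvalues of $A$ on the diagonal in any prescribed order.
- **Ginibre's formula** [G]. The eigenvalues of $X$, in random order, have density proportional to $\prod_{i<j}|z_i-z_j|^2\,e^{-n\sum_j|z_j|^2}$ on $\mathbb C^n$.

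The only property of the product in Ginibre's formula that we use is its homogeneity of degree $n(n-1)$.

## 2. A deterministic inequality

In this section $\lambda_1,\dots,\lambda_n$ are arbitrary complex numbers, and $\mu_n$ is their empirical measure. Write

$$\prod_{j=1}^n(z-\lambda_j)=z^n+c_1z^{n-1}+\dots+c_n,\qquad s_k=\sqrt{1-k/n},$$

and put

$$
\xi_k=\frac{c_k}{s_1\cdots s_{k-1}},\qquad \eta=\frac{n+1}2-\sum_j|\lambda_j|^2,\qquad \rho=\max_j|\lambda_j|.
$$

An empty product equals $1$, so $\xi_1=c_1$.

**Proposition 2.** *For any weights $1=t_1\le t_2\le\dots\le t_n$, let*

$$\Delta=\sum_{k=1}^{n-1}\Big(\frac{t_{k+1}}{t_k}-1\Big)+\sum_{k=1}^n\frac{|\xi_k|}{t_k}.$$

*Then $\eta+2\rho\Delta\ge0$, and*

$$\sqrt n\;W_2(\mu_n,\nu)\le 2+\sqrt{\eta+2\rho\Delta}.$$

**Proof.** Let $\gamma$ be the probability measure on $\mathbb C$ with density $\frac n\pi e^{-n|z|^2}$. The monomials are orthogonal in $L^2(\gamma)$, with $\|z^m\|^2=m!/n^m$. So the functions $e_k=z^{n-k}/\|z^{n-k}\|$, for $0\le k\le n$, are orthonormal and satisfy

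$$z\,e_{k+1}=s_k\,e_k\qquad(0\le k<n).\tag{3}$$

We compare both $\nu$ and $\mu_n$ with the probability measure $\sigma=\frac1n\sum_{k=1}^n|e_k|^2\gamma$.

*Step 1: $W_2(\sigma,\nu)\le2/\sqrt n$.* Let $1\le k\le n$ and $m=n-k+1$. The measure $|e_k|^2\gamma$ is rotation invariant. Under it, $\Gamma=n|z|^2$ has the gamma law with mean and variance $m$. Pushing this measure radially onto the circle of radius $\sqrt{m/n}$ therefore has quadratic cost

$$\frac{\mathbb E(\sqrt\Gamma-\sqrt m)^2}{n}\le\frac{\mathbb E(\Gamma-m)^2}{mn}=\frac1n.$$

The annulus $\{m-1<n|z|^2\le m\}$ has $\nu$-mass $1/n$, and pushing it radially onto the same circle moves each point by at most $1/\sqrt n$. So $\sigma$ and $\nu$ are both within $W_2$-distance $1/\sqrt n$ of the average of the uniform measures on these $n$ circles.

*Step 2: every unitary matrix gives a coupling of $\mu_n$ and $\sigma$.* Let $U$ be an $n\times n$ unitary matrix, and put $f_j=\sum_{k=1}^nU_{kj}e_k$. Then $\int|f_j|^2d\gamma=1$, and $\sum_j|f_j|^2=\sum_{k=1}^n|e_k|^2$ pointwise. Hence

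$$\frac1n\sum_j\delta_{\lambda_j}\otimes|f_j|^2\gamma$$

is a coupling of $\mu_n$ and $\sigma$.

Let $S$ be the $n\times n$ matrix with $S_{k,k+1}=s_k$ and all other entries zero. By (3),

$$\int z\,|f_j|^2d\gamma=(U^*SU)_{jj},\qquad \sum_j\int|z|^2|f_j|^2d\gamma=\sum_{k=0}^{n-1}s_k^2=\frac{n+1}2.$$

Integrate the identity $|z-\lambda_j|^2=|z|^2-|\lambda_j|^2+2\operatorname{Re}\big(\bar\lambda_j(\lambda_j-z)\big)$ against $|f_j|^2\gamma$ and sum over $j$. This gives

$$n\,W_2(\mu_n,\sigma)^2\le\eta+2\rho\sum_j\big|\lambda_j-(U^*SU)_{jj}\big|.\tag{4}$$

*Step 3: the choice of $U$.* The companion matrix $M$ has first column $(-c_1,\dots,-c_n)^{\mathsf T}$, ones on the superdiagonal, and zeros elsewhere. Its eigenvalues are the $\lambda_j$. Let $D$ be the diagonal matrix with $D_{kk}=s_1\cdots s_{k-1}t_k$, and put $A=D^{-1}MD$. Then

$$A_{k,1}=-\frac{\xi_k}{t_k},\qquad A_{k,k+1}=s_k\,\frac{t_{k+1}}{t_k},$$

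and all other entries of $A$ vanish. Since $s_k\le1$, we have $\sum_{k,l}|A_{kl}-S_{kl}|\le\Delta$.

By Schur's theorem, we can choose $U$ with $(U^*AU)_{jj}=\lambda_j$ for every $j$. The rows of $U$ are unit vectors, so Cauchy–Schwarz gives

$$\sum_j\big|\lambda_j-(U^*SU)_{jj}\big|=\sum_j\big|(U^*(A-S)U)_{jj}\big|\le\sum_{k,l}|A_{kl}-S_{kl}|\sum_j|U_{kj}||U_{lj}|\le\Delta.$$

By (4), $nW_2(\mu_n,\sigma)^2\le\eta+2\rho\Delta$. Step 1 and the triangle inequality finish the proof. ∎

## 3. Three standard computations

From now on the $\lambda_j$ are the eigenvalues of $X$.

**Lemma 3.**

1. *$\mathbb E|\xi_k|^2=1$ for $1\le k\le n$, and $\xi_1$ is a standard complex Gaussian.*
2. *$\mathbb E\eta=0$ and $\mathbb Ee^{\eta}\le2$.*
3. *$\mathbb E\rho^2\le36$ and $\mathbb P(\rho>6)\le e^{-n/2}$.*

**Proof.** 1. Up to sign, $c_k$ is the sum of the principal $k\times k$ minors of $X$. Expanding the minors gives $n(n-1)\cdots(n-k+1)$ signed products of $k$ distinct entries. Different products use different sets of entries. As the entries are independent and centered, the products are orthogonal, and each has second moment $n^{-k}$. Thus $\mathbb E|c_k|^2=(s_1\cdots s_{k-1})^2$. Also $\xi_1=-\operatorname{tr}X$, which is a standard complex Gaussian.

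2. Put $T=\sum_j|\lambda_j|^2$ and $N=n(n+1)/2$. By scaling, the integral $\int_{\mathbb C^n}\prod_{i<j}|z_i-z_j|^2e^{-a\sum_j|z_j|^2}\,dz$ is a constant times $a^{-N}$ for $a>0$. Ginibre's formula therefore gives

$$\mathbb Ee^{-uT}=(1+u/n)^{-N}\qquad(u>-n).$$

Differentiating at $u=0$ gives $\mathbb ET=(n+1)/2$, so $\mathbb E\eta=0$. Taking $u=1$ and using $\log(1+x)\ge x-x^2/2$ for $x\ge 0$ gives $\mathbb Ee^\eta\le e^{N/(2n^2)}\le e^{1/2}<2$.

3. Let $V$ be a maximal $\frac12$-separated subset of the unit sphere of $\mathbb C^n$. Comparing volumes gives $|V|\le5^{2n}$. Every unit vector is within $\frac12$ of $V$, so $\rho\le\|X\|\le2\max_{v\in V}|Xv|$. For a unit vector $v$, the vector $\sqrt nXv$ is standard complex Gaussian, so $\mathbb Ee^{n|Xv|^2/2}=2^n$. Hence

$$\mathbb Ee^{n\rho^2/8}\le50^n\le e^{4n}.$$

The two claims follow from Jensen's and Markov's inequalities. ∎

## 4. Proof of Theorem 1

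Write $W_p=W_p(\mu_n,\nu)$. For $p\le2$ we have $W_p\le W_2$. For $p>2$ we have $W_p^p\le(1+\rho)^{p-2}W_2^2$, because no coupling of $\mu_n$ and $\nu$ moves mass farther than $1+\rho$. In both cases,

$$W_p\le(1+\rho)^{1-2/q}\,W_2^{2/q}.\tag{5}$$

Put $Y=\sum_{k=1}^n|\xi_k|/k$. By Lemma 3 and Minkowski's inequality, $\|Y\|_{L^2}\le H_n$.

**(a)** Take $t_k=k$ in Proposition 2, so that $\Delta\le H_n+Y$. By Lemma 3 and Cauchy–Schwarz,

$$\mathbb E(\eta+2\rho\Delta)\le 0+2\cdot6\cdot2H_n=24H_n.$$

Jensen's inequality now gives

$$\mathbb EW_2\le\frac{2+\sqrt{24H_n}}{\sqrt n}\le7\sqrt{H_n/n}.$$

Since $\mathbb E(1+\rho)\le7$, Hölder's inequality applied to (5) yields

$$\mathbb EW_p\le7^{1-2/q}(\mathbb EW_2)^{2/q}\le7(H_n/n)^{1/q}.$$

**(b)** By Lemma 3 and Markov's inequality, the four bounds

$$\rho\le6,\qquad\eta\le\sqrt n,\qquad|\xi_1|\le\sqrt n,\qquad Y\le n$$

hold outside an event of probability at most

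$$e^{-n/2}+2e^{-\sqrt n}+e^{-n}+H_n^2/n^2.$$

This is summable, since $H_n\le1+\log n$. By the Borel–Cantelli lemma, the four bounds almost surely hold for all large $n$.

When they hold, take $t_1=1$ and $t_k=k\sqrt n$ for $k\ge2$. Then

$$\Delta\le2\sqrt n+H_n+|\xi_1|+Y/\sqrt n\le6\sqrt n,$$

so $\eta+2\rho\Delta\le73\sqrt n$. Proposition 2 gives $W_2\le11\,n^{-1/4}$. Since $1+\rho\le7$, inequality (5) then gives $W_p\le11\,n^{-1/(2q)}$ for every $p\ge1$. ∎

## 5. Sources of the ideas

Lev and Ortega-Cerdà [LO] transport a point configuration to a measure like $\sigma$ by means of a basis adapted to the points. Carroll, Marzo, Massaneda and Ortega-Cerdà [CMMO] apply this idea to $\beta$-ensembles on compact manifolds. Both papers use the Lagrange basis, which gives a complex-valued plan and so requires duality and off-diagonal kernel estimates. The Schur basis used here is orthonormal. It gives a true coupling, whose quadratic cost can be read from a matrix diagonal.

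Turning a unitary matrix into a transport plan is the idea behind the Hoffman–Wielandt inequality [HW]. The matrix $S$ is the compression of multiplication by $z$ to polynomials of degree less than $n$. Simon [S] uses such compressions to compare zeros of orthogonal polynomials with measures like $\sigma$. Diagonal rescaling of companion matrices is a classical way to bound roots; see [HJ].

Nothing in Lemma 3 is new. The orthogonality in part 1 is used in [BCG] to study the spectral radius, and second moments of determinants are used in [HS] to prove circular laws. The law of $T$ in part 2 also follows from Kostlan's theorem [K]. Part 3 is the usual net argument. An interpolation like (5) appears in [CHM].
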